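# Short proofs of the Mahajan–Saurabh theorems on complete and intermediate polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mahajan and Saurabh proved that an explicit family of graph homomorphism polynomials is VP-complete under p-projections over every field. We give a short proof for the same family. It starts from an arbitrary circuit and uses no external result. We also give short proofs of their VBP-completeness theorems and of their theorem on five VNP-intermediate families.

## 1. The theorem and its history

A *projection* replaces variables by variables or field constants. A *p-projection* between families does this with polynomial growth in the index. For a graph $G$, the homomorphism polynomial into $K_N$ is

$$
\hom_{G,N}=\sum_{\varphi:V(G)\to[N]}\ \prod_{uv\in E(G)}Y_{\varphi(u)\varphi(v)},\qquad Y_{ab}=Y_{ba},\quad Y_{aa}=0 .
$$

A graph is *rigid* if its only endomorphism is the identity. Fix connected rigid graphs $I_0,I_1,I_2$, none of which has a homomorphism to another. In each, mark distinct *left* and *right ports*. In $I_1$ and $I_2$, mark a third vertex, the *parent port*. Fix $\ell\ge\max_i|V(I_i)|$.

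Let $T_m$ be the perfect binary tree with $m$ leaves, where $m$ is a power of two. The graph $G_m$ of [MS] is built as follows.

- Replace the root by $I_0$, and the nodes of the following levels alternately by copies of $I_1$ and $I_2$. Call all these copies *gadgets*.
- Join the left (right) port of each non-leaf gadget to the parent port of its left (right) child by a path with $\ell$ edges. Call these paths *links*.

**Theorem 1 ([MS, §5.2]).** *Over every field, $(\hom_{G_m,m^6})$ is VP-complete under p-projections.*

Our proof works with any polynomially bounded $N\ge m^2$ in place of $m^6$.

**Previous work.** Durand et al. [DMMRS] found the first VP-complete homomorphism polynomials. They needed additional structure, such as directions, weights or restricted homomorphisms, or else stronger reductions. Theorem 1 removed these caveats. Chaugule, Limaye and Varre [CLV] later treated injective and directed variants. Dwivedi, Pago and Seppelt [DPS] cover many more pattern graphs, but they work in characteristic zero, use constant-depth c-reductions, and reduce from [DMMRS].

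The only earlier proof of Theorem 1 that I know is the original one. It has four stages:

1. Take Raz's universal circuit [Raz], which rests on depth reduction [VSBR].
2. Pass to the multiplicatively disjoint normal form of [DMMRS].
3. Import from [DMMRS] an auxiliary graph whose subtrees correspond to parse trees.
4. Insert gadgets into that graph and classify the homomorphisms from $G_m$ into the result.

Membership in VP is proved there by dynamic programming over nice tree decompositions.

**What is new.** The contribution is the proof. We build the host graph from $G_m$ itself, and the circuit supplies only labels and edge weights. The graph theory then reduces to one fact that does not mention circuits: $G_m$ is rigid. Universal circuits, multiplicative disjointness, parse trees and tree decompositions are not needed. The depth reduction that remains is proved in full from one identity about paths.

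The ingredients have known origins:

- Lemma 2 is a weighted form of the standard reduction from coloured to uncoloured homomorphisms for cores (see [Gro]).
- Lemma 3 uses the folding argument of [MS] (see also [HN]).
- Lemma 4 is a compact form of the argument of [VSBR], whose gate quotients become path sums.

Section 2 is the entire proof of Theorem 1. Sections 3 and 4 treat the VBP-complete and VNP-intermediate families of [MS]. The monotone lower bounds of [MS] are a separate result and are not treated here.

## 2. Proof of Theorem 1

A *network* on a graph $G$ gives each vertex $v$ a finite set $L_v$ of labels. It gives each edge $uv$ weights $w_{uv}(a,b)=w_{vu}(b,a)$ for $a\in L_u$ and $b\in L_v$. Each weight is a variable or a constant. The *value* of the network is

$$
Z=\sum_{\lambda\in\prod_v L_v}\ \prod_{uv\in E(G)}w_{uv}(\lambda_u,\lambda_v).
$$

### Networks on rigid graphs are projections

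**Lemma 2.** *Suppose $G$ has no isolated vertex and every endomorphism of $G$ is an automorphism. If a network on $G$ has value $Z$ and $\sum_v|L_v|\le N$, then $|\mathrm{Aut}\,G|\cdot Z$ is a projection of $\hom_{G,N}$.*

*Proof.* Regard the pairs $(v,a)$ with $a\in L_v$ as vertices of $K_N$. For $uv\in E(G)$, set $Y_{(u,a)(v,b)}=w_{uv}(a,b)$. Set all other variables to $0$.

A map of nonzero weight has the form $v\mapsto(\pi(v),\lambda_v)$, where $\pi$ is an endomorphism of $G$ and hence an automorphism. The maps with $\pi=\mathrm{id}$ contribute $Z$. Precomposition with an automorphism preserves weights, so every other automorphism also contributes $Z$. ∎

**Lemma 3.** *$G_m$ is rigid.*

*Proof.* Each $I_i$ has minimum degree at least two. Indeed, $K_2$ is not rigid, and in a larger connected graph a vertex of degree one can be sent to another neighbour of its neighbour.

Let $\pi$ be an endomorphism of $G_m$. We first show that it maps each gadget $B$ canonically onto a gadget of the same type. The image $\pi(B)$ is connected and has at most $\ell$ vertices, so it contains no whole link. It therefore lies in some gadget $B'$ together with the pendant paths formed by the inner vertices of the links at $B'$. Let $\rho$ fix $B'$ and fold each pendant path onto an edge of $B'$. Then $\rho\pi:B\to B'$ is a homomorphism. So $B$ and $B'$ have the same type, and $\rho\pi$ is the canonical bijection. In particular, $\pi$ is injective on $B$. Its image thus has minimum degree at least two and avoids the pendant paths. Hence $\pi=\rho\pi$ on $B$.

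The root gadget is the only one of its type, so it is fixed pointwise. Suppose a gadget $B$ is fixed pointwise, and a link $P$ joins its port $v$ to a child $C$. Then $\pi(P)$ is a walk of length $\ell$ from $v$ to the gadget $\pi(C)$, whose type differs from that of $B$. Such a walk must be a whole link, and $P$ is the only link at $v$. So $P$ and $C$ are fixed pointwise. Induction down the tree gives $\pi=\mathrm{id}$. ∎

### Circuits are networks on trees

**Lemma 4.** *Let $f$ have degree at most $d$, where $d\ge1$, and a fan-in-two circuit with $s$ gates, inputs included. Put $S=(sd+1)^{16}$. For every power of two $m\ge S$, $f$ is the value of a network on $T_m$ with at most $S$ labels per node.*

*Proof.* **Step 1: path sums.** For a gate $g$ and $1\le i\le d$, introduce an index $u=(g,i)$. Put $|u|=i$, and let $p_u=g_i$ be the degree-$i$ homogeneous part of $g$. Add an index $0$ with $|0|=0$ and $p_0=1$. There are $sd+1$ indices.

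If $|u|\ge2$, then $p_u$ is a linear combination of products $p_vp_w$ with $|v|+|w|=|u|$ and $1\le|w|\le|v|$. This follows by induction on the gates. Inputs have no part of degree at least two, sums are immediate, and

$$
(gg')_i=g_0g'_i+g'_0g_i+\sum_{0<j<i}g_jg'_{i-j},
$$

where $g_0,g'_0$ are constants. If $|u|=1$, write $p_u=p_up_0$. Collecting terms, we obtain for every $u\ne0$

$$
p_u=\sum_{|v|<|u|}M_{uv}\,p_v,\qquad 
M_{uv}\in\operatorname{span}\bigl\{p_w:\ |w|=|u|-|v|,\ \ |w|\le\lceil |u|/2\rceil\bigr\}. \tag{1}
$$

View $M_{uv}$ as the weight of an arc $u\to v$, and weight a path by the product of its arc weights. Let $Q_{uv}$ be the total weight of the paths from $u$ to $v$, so $Q_{uu}=1$. By (1) and induction on $|u|$, we have $p_u=Q_{u0}$.

**Step 2: halving.** For a set $R$ of polynomials, let $R^j$ be the set of products of $j$ elements of $R$. Put

$$
R_k=\{Q_{uv}:\ 0\le|u|-|v|\le2^k\}.
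$$

This set contains $1$ and has at most $(sd+1)^2$ elements. We claim that

$$
R_{k+1}\subseteq\operatorname{span}R_k^5. \tag{2}
$$

It suffices to treat $Q_{uv}$ with $2^k<|u|-|v|\le2^{k+1}$. Every path from $u$ to $v$ crosses the threshold $t=|v|+2^k$ exactly once, so

$$
Q_{uv}=\sum_{|u|\ge|a|>t\ge|b|\ge|v|}Q_{ua}\,M_{ab}\,Q_{bv}.
$$

Both outer factors lie in $R_k$. If $v=0$, then $|a|\le2^{k+1}$. By (1), $M_{ab}$ is then a combination of polynomials $p_w=Q_{w0}$ with $|w|\le2^k$, and these lie in $R_k$. This shows that

$$
p_u\in\operatorname{span}R_k^3\quad\text{whenever }|u|\le2^{k+1}.
$$

For general $v$, $M_{ab}$ is a combination of polynomials $p_w$ with $|w|=|a|-|b|\le2^{k+1}$. It therefore lies in $\operatorname{span}R_k^3$, which proves (2).

**Step 3: the network.** Let $X$ consist of $1$ and the variables of the circuit, and put $r=\lceil\log_2d\rceil$. Then $R_0\subseteq\operatorname{span}X$. Also $f\in\operatorname{span}R_r$, because $f$ is the sum of its homogeneous parts. Consider the list of $3r+2$ sets

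$$
X,\quad R_0^2,\ R_0^4,\ R_0^8,\quad\dots,\quad R_{r-1}^2,\ R_{r-1}^4,\ R_{r-1}^8,\quad\{f\}.
$$

Each has at most $S$ elements. Since $h=\log_2m\ge3r+2$, we can repeat $X$ at the front to obtain a list $L_1,\dots,L_h$. By (2), and using $g=g\cdot1$ where needed, every $g\in L_j$ with $j\ge2$ can be written as

$$
g=\Bigl(\sum_{e\in L_{j-1}}\alpha_{ge}\,e\Bigr)\Bigl(\sum_{e\in L_{j-1}}\beta_{ge}\,e\Bigr) \tag{3}
$$

with constants $\alpha_{ge},\beta_{ge}$, which may depend on $j$.

Give each leaf of $T_m$ a single label, and each node of height $j\ge1$ the label set $L_j$. At a node of height one labelled $g$, give the two downward edges weights $g$ and $1$. At a higher node labelled $g$, give the edge to a child labelled $e$ weight $\alpha_{ge}$ on the left and $\beta_{ge}$ on the right.

By (3) and induction on the height, the labellings of a subtree that give its root the label $g$ have total weight $g$. The root of $T_m$ has the single label $f$. ∎

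### Conclusion

**Hardness.** Let $f,s,d,S$ be as in Lemma 4. Let $m$ be the least power of two with $m\ge4\ell S$, and take the network for $f$ on $T_m$.

Partition $G_m$ into connected pieces, each consisting of a gadget and the inner vertices of the link to its parent, if there is one. Contracting the pieces gives $T_m$. Give every vertex of a piece the label set of the corresponding node. Give each edge inside a piece weight $1$ on equal labels and $0$ on unequal labels. The edges between pieces keep their weights from $T_m$. A labelling of nonzero weight is constant on each piece, so this network on $G_m$ has value $f$.

It has at most $4\ell m\cdot S\le m^2$ labels in total. By Lemmas 2 and 3, $f$ is a projection of $\hom_{G_m,N}$ for every $N\ge m^2$. For a family in VP, $s$ and $d$ are polynomially bounded, and hence so is $m$.

**Membership.** For a non-root gadget $B$ and $a\in[N]$, let $F_B(a)$ be the total weight of the maps from $B$ and everything below it that send the parent port of $B$ to $a$. To compute $F_B(a)$, sum over the images of the at most $3\ell$ vertices of $B$ and its downward links. Each summand is a monomial of bounded degree, multiplied by two values $F_C(b)F_{C'}(b')$ if $B$ has children $C,C'$.

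The same sum at the root, with no prescribed image, is $\hom_{G_m,N}$. This gives a circuit of size $O(mN^{3\ell})$ for a polynomial of degree $O(m)$. Theorem 1 is proved. ∎

## 3. The VBP-complete families

Lemma 2 also gives both results of [MS, §5.3]. Put $c=\max(|V(I_1)|,|V(I_2)|)$. Let $D_k$ consist of $I_1$ and $I_2$ joined by a path with $k-1+2c$ edges. Let $C_{2k+1}$ be the cycle of length $2k+1$.

**Corollary 5.** *Under p-projections, $(\hom_{D_k,k^2})$ is VBP-complete over every field, and $(\hom_{C_{2k+1},(2k+1)^2})$ is VBP-complete in characteristic other than two.*

*Proof.* A layered branching program with $s$ vertices is a network on a path, with the layers as label sets. For a sufficiently large $k=O(s)$, place this network on a subpath of $D_k$ or $C_{2k+1}$. Give all other vertices one label and all other edges weight $1$. The value is unchanged, and there are at most $k^2$ labels.

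The graph $D_k$ is rigid. Its gadgets are fixed by the folding argument of Lemma 3, and the joining path is the unique shortest walk between its ends. So Lemma 2 applies.

An endomorphism of an odd cycle is onto, since all proper subgraphs are bipartite. It is therefore one of the $2(2k+1)$ automorphisms. Replacing $k$ by $k+1$ if necessary, this number is nonzero in the field. Put its inverse on a spare edge and apply Lemma 2.

For membership, the cycle polynomial is $\operatorname{tr}Y^{2k+1}$. The other polynomial is $\sum_{a,b}F_1(a)\,(Y^{k-1+2c})_{ab}\,F_2(b)$, where the gadget sums $F_1(a)$ and $F_2(b)$ have polynomially many monomials. Both have polynomial-size branching programs. ∎

## 4. The five intermediate families

Fix a finite field $\mathbb F_q$ of characteristic $p$. For each variable $X$ or $Y$, write $x=X^{q-1}$ and $y=Y^{q-1}$. The families of [MS, §3] are

$$
\begin{aligned}
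\mathrm{Sat}_n&=\sum_{a\in\{0,1\}^n}\ \prod_{i:\,a_i=1}x_i\prod_{c:\ a\text{ satisfies }c}y_c,\\
\mathrm{VC}_n&=\sum_{U\subseteq[n]}\ \prod_{e:\ e\cap U\ne\emptyset}x_e\prod_{v\in U}y_v,\\
\mathrm{CIS}_n,\ \mathrm{3DM}_n&=\sum_{T\subseteq E}\ \prod_{e\in T}x_e\prod_{v\text{ covered by }T}y_v,\\
\mathrm{Clow}_n&=\sum_{(v_0,\dots,v_{n-1})}\ \prod_{i\in\mathbb Z_n}x_{v_iv_{i+1}}\prod_{v\in\{v_0,\dots,v_{n-1}\}}y_v .
\end{aligned}
$$

In Sat, $c$ ranges over all 3-clauses. In VC and CIS, the edges are those of $K_n$. In 3DM, $E=A\times B\times C$ for disjoint $n$-element sets $A,B,C$. The last sum is over *clows*: closed walks in $K_n$ with $v_0<v_i$ for all $i\ne0$.

**Theorem 6 ([MS, Theorem 1]).** *These five families are in VNP. If $\mathrm{Mod}_p\mathrm P\not\subseteq\mathrm{P/poly}$, none is in VP and none is VNP-hard under c-reductions, that is, polynomial-size oracle circuit reductions.*

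We follow Bürgisser's strategy [Bü1], as [MS] do. However, one observation replaces their five evaluation arguments, and one hard counting problem replaces their five. We use two known facts.

- **Valiant's criterion** (see [Bü2, Prop. 2.20]). A p-family whose coefficients are given by a #P function of the exponent vector is in VNP.
- **Hamiltonian cycles** ([Seta]; see also [MIT]). The number $\mathrm{hc}(G)$ of Hamiltonian cycles of an undirected graph is #P-complete under parsimonious reductions.

*Proof.* Valiant's criterion puts all five families in VNP, and also the polynomial that enumerates the Hamiltonian cycles of $K_n$. Let $F$ be one of the five families. It suffices to compute $\mathrm{hc}\bmod p$ by polynomial-size Boolean circuits, assuming either that $F$ is VNP-hard or that $F\in\mathrm{VP}$.

**Suppose $F$ is VNP-hard.** On $\mathbb F_q$, every $x$ and $y$ takes values in $\{0,1\}$, so repeating a factor changes nothing. As functions, Sat, VC and CIS/3DM therefore equal, respectively,

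$$
\prod_i\Bigl(\prod_{c\ni\neg i}y_c+x_i\prod_{c\ni i}y_c\Bigr),\qquad
\prod_v\Bigl(1+y_v\prod_{e\ni v}x_e\Bigr),\qquad
\prod_e\Bigl(1+x_e\prod_{v\in e}y_v\Bigr).
$$

Likewise, Clow becomes a sum over walks with step weights $x_{uv}y_v$. For each $v_0$, this sum is an entry of a product of $n$ matrices. Thus $F$ can be evaluated in polynomial time. Evaluating the oracle circuit for the Hamiltonian cycle polynomial at the adjacency matrix of $G$ gives $\mathrm{hc}(G)\bmod p$.

**Suppose $F\in\mathrm{VP}$.** Substitute $0$, $1$, $z$ or $t$ for each variable. Each $x$ and $y$ then becomes $0$, $1$, $\alpha=z^{q-1}$ or $\beta=t^{q-1}$. Running the circuit on polynomials in $z,t$, truncated above the degree of $F$, computes any coefficient in polynomial size.

Let $G$ have $k\ge3$ vertices. It suffices to compute, modulo $p$, the number $\mathrm{hp}(G,a)$ of Hamiltonian paths starting at a given vertex $a$. Indeed, fix a vertex $o$, and obtain $G^b$ by deleting all edges at $o$ except $ob$. Then $\mathrm{hc}(G)=\sum\mathrm{hp}(G^b,a)$, summed over the pairs $a<b$ of neighbours of $o$.

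Define a graph $\Gamma$ on $[k]\times V(G)$, with $n=k^2$ vertices, and call $i$ the *row* of $(i,v)$. Join $(i,u)$ to $(j,v)$ if $i\ne j$, $u\ne v$, and either $|i-j|>1$ or $uv\in E(G)$. Then delete all edges at the vertices $(1,v)$ with $v\ne a$. The number of $k$-cliques of $\Gamma$ is $\mathrm{hp}(G,a)$.

- **CIS.** Put $x_e=\alpha$ on the edges of $\Gamma$, $x_e=0$ elsewhere, and $y_v=\beta$. The coefficient of $\alpha^{\binom k2}\beta^k$ counts the $k$-cliques.

- **VC.** Put $x_e=\alpha$ on the $\mu$ non-edges of $\Gamma$, $x_e=1$ elsewhere, and $y_v=\beta$. The coefficient of $\alpha^\mu\beta^{n-k}$ counts the complements of $k$-cliques.

- **Sat.** $\mathrm{VC}_n$ is a projection of $\mathrm{Sat}_{n+1}$. Set $X_{n+1}=0$, keep one clause $u\vee v\vee(n+1)$ for each pair $\{u,v\}\subseteq[n]$, and set all other clause variables to $1$.

- **3DM.** Let $A,B$ be copies of $V(\Gamma)$, and let $C=[k]^2$. Put $x_e=1$ for $e=(u,v,(\mathrm{row}\,u,\mathrm{row}\,v))$ with $u,v$ equal or adjacent, and $x_e=0$ otherwise. Put $y=\alpha$ on $C$ and $y=\beta$ on $A\cup B$. A set $T$ contributing to $\alpha^{k^2}\beta^{2k}$ covers $C$, so it uses exactly one $u_i\in A$ and one $v_i\in B$ from each row $i$. It must consist of all the triples $(u_i,v_j,(i,j))$. These are allowed exactly when $u_i=v_i$ for all $i$ and the $u_i$ form a clique. So this coefficient counts the $k$-cliques.

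- **Clow.** Put $x_e=1$ on the edges of $G$, $x_e=0$ elsewhere, and $y_v=\beta$. The coefficient of $\beta^k$ in $\mathrm{Clow}_k$ is $2\,\mathrm{hc}(G)$, which suffices for odd $p$. For $p=2$, number $a$ first and pad $G$ with isolated vertices so as to use $\mathrm{Clow}_{2k-2}$. Each clow cancels with its reverse unless it has the form $v_0v_1\cdots v_{k-1}\cdots v_1$. The coefficient of $\beta^k$ is therefore $\mathrm{hp}(G,a)$.

In every case we obtain $\mathrm{hc}\bmod p$, and hence $\mathrm{Mod}_p\mathrm P\subseteq\mathrm{P/poly}$. ∎
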